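\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\lex}{\mathsf{lex}_\ast}
\newcommand{\reg}{\mathsf{reg}_\ast}
\newcommand{\alg}{\mathsf{alg}_\ast}
\newcommand{\Uni}{\mathsf{Uni}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\Key}{\mathsf{Key}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Zer}{\mathsf{Zer}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\Stp}{\mathsf{Stop}}
\newcommand{\Head}{\mathsf{Head}}
\newcommand{\Fin}{\mathsf{End}}
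\DeclareMathOperator{\supp}{supp}

\title{Matrix taxonomy in regular pointed categories:\\ algorithms and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoefnagel and Jacqmin gave an algorithm which decides implications between matrix properties of finitely complete pointed categories, and observed that it does not decide them for regular pointed categories or for pointed varieties. We extend their algorithm to these two contexts for three classes of implications. We then prove that no extension to all matrices exists: in both contexts the problem is undecidable, even for a fixed premise, and even for a fixed conclusion. We also settle two questions which they left open in the finitely complete context. Finite conjunctions of pointed matrix properties are again matrix properties, and two-row matrices determine exactly six matrix classes.
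\end{abstract}

\section*{Introduction}

A \emph{matrix property}~\cite{J1} is an exactness property encoded by an extended matrix whose entries are variables $x_1,x_2,\dots$ or a constant~$\ast$. For example, the matrices
$$\Uni=\left[\begin{array}{cc|c} x_1&\ast&x_1\\ \ast&x_1&x_1\end{array}\right],\qquad
\Sub=\left[\begin{array}{cc|c} x_1&\ast&x_1\\ x_1&x_1&\ast\end{array}\right],$$
$$\Mal=\left[\begin{array}{ccc|c} x_1&x_2&x_2&x_1\\ x_2&x_2&x_1&x_1\end{array}\right],\qquad
\Maj=\left[\begin{array}{ccc|c} x_2&x_1&x_1&x_1\\ x_1&x_2&x_1&x_1\\ x_1&x_1&x_2&x_1\end{array}\right]$$
define unital, subtractive, Mal'tsev and majority categories. In a category, the columns express a closedness condition on internal relations. In a variety, this condition amounts to the existence of a term satisfying one equation for each row.

Whether one matrix property implies another depends on the categories considered. For finitely complete categories the question is decided by an algorithm of Hoefnagel, Jacqmin and Z.~Janelidze~\cite{HJJ}. The main result of~\cite{HJ} is the corresponding algorithm for finitely complete pointed categories. These algorithms were later shown to amount to the construction of partial terms~\cite{HJpartial}, which explains why they miss some implications valid in varieties or in regular categories. For the latter two contexts, the implications from a non-pointed matrix to a cube matrix, such as~$\Mal$, were decided in~\cite{HJMal} using work of Opr\v{s}al~\cite{O}. That paper also records that no general algorithm is known.

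We study here the decision problem of~\cite{HJ} for regular pointed categories and for pointed varieties. Say that a row \emph{compares} if some variable other than its right entry occurs in it more than once. We give algorithms, valid in both contexts, for the cases where no row of a premise compares (Theorem~\ref{thm algorithm}), where the conclusion has two rows (Theorem~\ref{thm two rows context}), and where $\Maj$ is among the premises (Corollary~\ref{cor majority}).

Our main result, Theorem~\ref{thm main}, shows that a single comparing row makes the problem undecidable. This remains true if the premise is fixed, or if the conclusion is fixed. It holds for every collection of regular pointed categories which contains the finitely generated pointed varieties. In algebraic terms, one cannot decide whether one strong Mal'tsev condition on pointed varieties implies another, even when each asks for a single term $p$ subject to equations $p(y_1,\dots,y_m)=y$, where $y,y_1,\dots,y_m$ are variables or the constant. The proof uses the constant in an essential way, and the question for non-pointed matrices remains open.

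Many properties of arbitrary finite sets of equations are known to be undecidable~\cite{McNulty}, and counter machines have been encoded in powers of algebras before (see for instance~\cite{Moore}). The difficulty in our case is that the equations contain no nested terms, and that every row of the premise may be used in every coordinate of a relation. Most of the work goes into controlling the unintended uses of rows.

Along the way we complete the picture of~\cite{HJ} in the finitely complete context. It was left open there whether finite conjunctions of pointed matrix properties are matrix properties, and whether the poset $\mathsf{Mclex}_\ast$ of matrix classes is a meet semi-lattice. It was also conjectured, on the basis of computer calculations, that two-row matrices give only six classes. Theorems~\ref{thm meet} and~\ref{thm two rows} prove these statements.

The sections are arranged in the following way:
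\begin{itemize}
\item Section~\ref{sec prelim} fixes the terminology and states the known results we use.
\item Section~\ref{sec lex} treats conjunctions and two-row matrices.
\item Section~\ref{sec algorithm} gives the algorithms for regular categories and varieties.
\item Section~\ref{sec systems} encodes systems of sorted rules by pairs of matrices.
\item Section~\ref{sec undecidability} applies this encoding to counter machines and proves the main result.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

A \emph{matrix} $M\in\mathsf{matr}_\ast(n,m,k)$ has $n>0$ rows, $m$ left columns and one right column, with entries in the pointed set $\{\ast,x_1,\dots,x_k\}$. An \emph{instance} of a row in a pointed set $A$ is its image under a pointed function $\{\ast,x_1,\dots,x_k\}\to A$. A \emph{row-wise interpretation} of $M$ replaces each row by an instance of it, and is an \emph{interpretation} if the same function is used for all rows.

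Let $\mathbb{C}$ be a finitely complete pointed category, with hom-sets pointed by the zero morphisms. A column of morphisms $W\to X_i$ \emph{lies in} a relation $R\rightarrowtail X_1\times\dots\times X_n$ if it factors through~$R$. The category \emph{has $M$-closed relations} if, whenever the left columns of an interpretation of $M$ in some $\mathbb{C}(W,X)$ lie in a relation $R\rightarrowtail X^n$, so does the right column. These categories form the \emph{matrix class} of~$M$.

For a collection $\C$ of finitely complete pointed categories and a set $S$ of matrices, $S\Rightarrow_\C N$ means that each member of $\C$ with $M$-closed relations for all $M\in S$ has $N$-closed relations. We write $\lex$, $\reg$ and $\alg$ for the collections of finitely complete pointed categories, regular pointed categories and pointed varieties.

\begin{theorem}[\cite{J1,J2}, see Section~1 of~\cite{HJ}]\label{thm known}
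Let $M\in\mathsf{matr}_\ast(n,m,k)$.
\begin{enumerate}[label=(\arabic*)]
\item In a finitely complete pointed category $\mathbb{C}$ with $M$-closed relations, every relation $R\rightarrowtail X_1\times\dots\times X_l$ is \emph{$M$-sharp}. That is, if the $i$-th row of an $l\times(m+1)$ array is an instance in $\mathbb{C}(W,X_i)$ of some row of~$M$ for each~$i$, and the left columns lie in~$R$, then the right column lies in~$R$.
\item A pointed variety has $M$-closed relations if and only if it has an $m$-ary term $p$ such that $p(y_1,\dots,y_m)=y$ holds for each row $[y_1\cdots y_m\,|\,y]$ of~$M$.
\end{enumerate}
\end{theorem}

A matrix is \emph{trivial} if its matrix class contains only categories equivalent to the terminal one, and \emph{anti-trivial} if its matrix class is~$\lex$. A matrix is clearly anti-trivial if its right column is a left column or consists of~$\ast$'s.

\begin{theorem}[Theorem~3.1 and Corollary~5.3 of~\cite{HJ}]\label{thm HJ}
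A matrix $M$ is non-trivial if and only if, in each pointed set, any two instances of rows of $M$ with equal left parts have equal right entries. In that case these instances form the graph of a partial operation~$p_M$.

If $S$ contains no trivial matrix and $N\in\mathsf{matr}_\ast(n,m,k)$, then $S\Rightarrow_{\lex}N$ if and only if the right column of $N$ can be generated from its left columns and the column of $\ast$'s by the partial operations $p_M$ on $\{\ast,x_1,\dots,x_k\}$, for $M\in S$, applied row by row.
\end{theorem}

By a \emph{regular context} we mean a collection of regular pointed categories containing every pointed variety generated by a finite algebra. Examples are $\reg$, $\alg$, the pointed Barr-exact categories and the locally finite pointed varieties. An \emph{$S$-algebra} is a pointed set with, for each $M\in S$, a total operation satisfying the equations of~$M$. Its base point is regarded as a constant.

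\begin{lemma}\label{lem refute}
Let $S$ be finite and let $A_1,\dots,A_n$ be $S$-algebras. Suppose that $N$ has a row-wise interpretation in $A_1,\dots,A_n$ whose right column is outside the subalgebra of $\prod_i A_i$ generated by its left columns. Then $S\not\Rightarrow_{\alg}N$. If the $A_i$ are finite, then $S\not\Rightarrow_\C N$ for every regular context~$\C$.
\end{lemma}

\begin{proof}
The base point of an $S$-algebra forms a subalgebra, so $\prod_iA_i$ generates a pointed variety. This variety contains each $A_i$ and has $M$-closed relations for $M\in S$. A term satisfying the equations of $N$ would send the left columns to the right column.
\end{proof}

In a regular category, \emph{passing to a cover} means composing all morphisms with domain $W$ under consideration with a regular epimorphism $W'\to W$; we keep their names. We use two standard facts. A column lying in the image of $R$ under a projection extends, after passing to a cover, to a column lying in~$R$. A column which lies in $R$ after passing to a cover already lies in~$R$.

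\section{Conjunctions and two-row matrices}\label{sec lex}

The non-pointed version of the next theorem is in~\cite{HJJ}. There the operations are idempotent, so each of two operations can be recovered from their composite. In the pointed case we use instead that an operation becomes idempotent when suitable arguments are set to~$\ast$.

\begin{theorem}\label{thm meet}
The intersection of two matrix classes of finitely complete pointed categories is a matrix class. Hence $\mathsf{Mclex}_\ast$ is a meet semi-lattice, with meets given by intersections.
\end{theorem}

\begin{proof}
Let $M$ and $M'$ have $m$ and $m'$ left columns. We may assume that neither is anti-trivial. Choose a row of $M$ whose right entry is a variable, and let $A$ be the set of left positions at which this variable occurs in that row. For each~$y$, the row with $y$ on~$A$, $\ast$ at the other left positions and right entry $y$ is an instance of it. Choose $A'$ for $M'$ in the same way.

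Define a matrix $P$ whose left columns are indexed by the pairs $(j,l)$ with $j\leqslant m$ and $l\leqslant m'$:
\begin{itemize}
\item each row $[y_1\cdots y_m\,|\,y]$ of $M$ gives a row with right entry~$y$, whose $(j,l)$-entry is $y_j$ if $l\in A'$ and $\ast$ otherwise;
\item each row $[z_1\cdots z_{m'}\,|\,z]$ of $M'$ gives a row with right entry~$z$, whose $(j,l)$-entry is $z_l$ if $j\in A$ and $\ast$ otherwise.
\end{itemize}
On the rows of the first kind, each left column of $P$ is a left column of $M$ or consists of~$\ast$'s. So $P\Rightarrow_{\lex}M$ by sharpness, and likewise $P\Rightarrow_{\lex}M'$.

Conversely, let $R$ be $M$-sharp and $M'$-sharp and contain the left columns of an interpretation of~$P$. For fixed~$j$, apply $M'$-sharpness to the columns $(j,1),\dots,(j,m')$. We obtain a column $c_j$ in~$R$. Its entry is $y_j$ in a row of the first kind. In a row of the second kind it is $z$ if $j\in A$ and $\ast$ otherwise. Now $M$-sharpness applied to $c_1,\dots,c_m$ gives the right column of~$P$.
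\end{proof}

The \emph{graph} of $N\in\mathsf{matr}_\ast(2,m,k)$ is the bipartite graph on a top and a bottom copy of $\{\ast,x_1,\dots,x_k\}$ whose edges are the left columns of $N$ and the pair $(\ast,\ast)$.

\begin{theorem}\label{thm two rows}
Let $N$ be a two-row matrix with right column $(a,b)$. If $(a,b)$ is an edge of its graph, then $N$ is anti-trivial. Otherwise:
\begin{enumerate}[label=(\arabic*)]
\item if $a$ and $b$ lie in different components, $N$ is trivial;
\item if they lie in a common component not containing $(\ast,\ast)$, then $N$ defines the pointed Mal'tsev categories;
\item if they both lie in the component of $(\ast,\ast)$, then $N$ defines the subtractive categories when $a=\ast$ or $b=\ast$, the unital categories when $(a,\ast)$ and $(\ast,b)$ are both edges, and the strongly unital categories in the remaining case.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is clear, so suppose that $(a,b)$ is not an edge. By sharpness, $N\Rightarrow_{\lex}N'$ whenever a pair of pointed functions sends the edges of $N$ to edges of $N'$ and the right column to the right column.

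(1) By symmetry, we may assume that the component of $a$ does not contain $(\ast,\ast)$. Send its vertices to $x_1$ and all others to~$\ast$. This shows that $N$ implies the matrix with rows $[x_1\,|\,x_1]$ and $[x_1\,|\,\ast]$, which is trivial by Theorem~\ref{thm HJ}.

(2) In a $\Mal$-sharp relation, the ends of a path of length three are related. By induction the same holds for all paths of odd length, so $\Mal\Rightarrow_{\lex}N$. For the converse, send the vertices outside the component to~$\ast$. Inside it, send $a$ to~$x_1$, the other top vertices to~$x_2$, the neighbours of $a$ to~$x_2$, and the other bottom vertices to~$x_1$.

(3) If $a\neq\ast\neq b$, sending $a$ and $b$ to $x_1$ and all other vertices to $\ast$ gives $N\Rightarrow_{\lex}\Uni$. If $(a,\ast)$ is not an edge, sending $a$ and its neighbours to $x_1$ and all other vertices to $\ast$ gives $N\Rightarrow_{\lex}\Sub$. By symmetry, the same holds if $(\ast,b)$ is not an edge.

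Conversely, let $R$ contain an interpretation of the edges. If $R$ is $\Sub$-sharp and $(y,z)$ lies in~$R$, then $(y,0)$ lies in $R$ if and only if $(0,z)$ does. Following paths from $(\ast,\ast)$, we find that $(a,0)$ and $(0,b)$ lie in~$R$. Moreover, a $\Uni$-sharp relation containing these two pairs contains $(a,b)$. In the three listed cases, $N$ is therefore equivalent to $\Sub$, to $\Uni$ and to their conjunction, respectively. This conjunction defines the strongly unital categories~\cite{Jsub}.
\end{proof}

Thus the six classes in the poset $\mathsf{Mclex}_\ast[2,3,2]$ computed in~\cite{HJ} are the only ones given by two-row matrices.

\section{The algorithms in regular contexts}\label{sec algorithm}

Regular categories allow us to work with columns of which only some entries are known. We record an unknown entry by a new symbol~$?$. For a set $S$ of non-trivial matrices, let $A_{S,k}$ be the $S$-algebra on $\{\ast,x_1,\dots,x_k,?\}$ whose operations agree with the $p_M$ where these are defined, and take the value $?$ elsewhere.

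\begin{theorem}\label{thm algorithm}
Let $\C$ be a regular context, let $S$ be a finite set of non-trivial matrices none of whose rows compares, and let $N\in\mathsf{matr}_\ast(n,m,k)$. Then $S\Rightarrow_\C N$ if and only if the right column of $N$ belongs to the subalgebra of $(A_{S,k})^n$ generated by its left columns.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem refute}. For sufficiency, take a relation $R\rightarrowtail X^n$ in a regular pointed category with $M$-closed relations for all $M\in S$. Suppose it contains the left columns of the interpretation of $N$ given by a function~$f$. Call $c\in(A_{S,k})^n$ \emph{liftable} if, after passing to a cover, some column $t$ lying in $R$ has $t_i=f(c_i)$ whenever $c_i\neq{?}$. The left columns and the column of $\ast$'s are liftable, so it suffices to show that liftable columns are closed under the operations.

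Let $c$ result from liftable columns $c^1,\dots,c^l$ by the operation of some $M\in S$, and choose lifts $t^1,\dots,t^l$ over a common cover. Put $I=\{i\mid c_i\neq{?}\}$, which we may assume non-empty. For $i\in I$, the row $[c^1_i\cdots c^l_i\,|\,c_i]$ is an instance of a row of~$M$. A variable sent to $?$ in this instance is not the right entry, so it occurs at most once. Hence $[t^1_i\cdots t^l_i\,|\,f(c_i)]$ is an instance of the same row. The image of $R$ in $X^I$ is $M$-sharp, so it contains $(f(c_i))_{i\in I}$. Thus $c$ is liftable.
\end{proof}

For a finite set $S$ without comparing rows, $S\Rightarrow_\C N$ is therefore decided as follows.
\begin{description}
\item[Step 1.] Answer positively if some member of $S$ is trivial.
\item[Step 2.] Otherwise, close the left columns of $N$ and the column of $\ast$'s under the operations of~$A_{S,k}$. At most $(k+2)^n$ columns arise. Answer positively exactly when the right column is among them.
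\end{description}

For two-row conclusions no restriction on the premises is needed. When the premise is non-pointed and the conclusion is~$\Mal$, this is due to~\cite{HJMal}, building on~\cite{O}.

\begin{theorem}\label{thm two rows context}
Let $\C$ be a regular context, $S$ a finite set of matrices and $N$ a two-row matrix. Then $S\Rightarrow_\C N$ if and only if $S\Rightarrow_{\lex}N$.
\end{theorem}

\begin{proof}
Suppose that $S\not\Rightarrow_{\lex}N$, so that no member of $S$ is trivial. We show that $S\not\Rightarrow_\C N$. If $N$ is trivial, it suffices to note that extending the $p_M$ arbitrarily gives a two-element $S$-algebra. Otherwise, by Theorem~\ref{thm two rows}, we may assume that $N$ is $\Uni$, $\Sub$ or~$\Mal$. By Lemma~\ref{lem refute}, it suffices to extend each $p_M$ on the top and on the bottom vertices so that the edges of $N$ form a subalgebra. By Theorem~\ref{thm HJ}, applying $p_M$ to edges never gives the right column when $p_M$ is defined in both rows.

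For $\Uni$ and $\Sub$, the right column is the only non-edge in $\{\ast,x_1\}^2$. In each row, extend $p_M$ by the value different from the right entry of that row.

For $\Mal$, let $\pi$ be the pointed function on $\{\ast,x_1,x_2\}$ sending both variables to~$x_2$. Where $p_M(v)$ is undefined, give it the value $x_2$ if $p_M(\pi v)$ is defined and differs from~$\ast$, and the value $\ast$ otherwise. Since $\pi$ sends instances to instances, whether the extended operation takes the value $\ast$ at $v$ depends only on~$\pi v$. The two rows of a list of edges have the same image under~$\pi$. Its value is therefore $(\ast,\ast)$ or a pair of variables. It is not $(x_1,x_1)$, since no new value is~$x_1$. So it is an edge.
\end{proof}

The proof of the next result is the argument of Baker and Pixley~\cite{BP}. See~\cite{H,HJatom} for its use in regular categories.

\begin{corollary}\label{cor majority}
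Let $\C$ be a regular context and $S$ a finite set of matrices containing~$\Maj$. Then $S\Rightarrow_\C N$ if and only if $S\Rightarrow_{\lex}N'$ for each matrix $N'$ made of two, possibly equal, rows of~$N$.
\end{corollary}

\begin{proof}
Necessity follows from $N\Rightarrow_{\lex}N'$ and Theorem~\ref{thm two rows context}. Conversely, let $R\rightarrowtail X^n$ contain the left columns of an interpretation of $N$ with right column~$c$. We show by induction on $|I|$ that $(c_i)_{i\in I}$ lies in the image $R_I$ of $R$ in~$X^I$. For $|I|\leqslant2$, use $N'$-sharpness. Otherwise choose distinct $i_1,i_2,i_3\in I$. After passing to a cover, there are three columns in~$R_I$, the $j$-th of which agrees with $c$ outside row~$i_j$. Apply $\Maj$-sharpness to them.
\end{proof}

\begin{example}
Let $N$ have four rows, a right column of $x_1$'s, and for each pair of rows one left column with $x_1$ in exactly those two rows. Fill the remaining three places of each row with $x_2,x_3,x_4$. By Corollary~\ref{cor majority}, $\Maj\Rightarrow_{\reg}N$, so Step~2 answers positively. The procedure of Theorem~\ref{thm HJ} produces no new column. Indeed, $p_{\Maj}$ could be defined on three distinct columns only if they contained eight $x_1$'s, and they contain at most six.
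\end{example}

\section{The matrices of a system of rules}\label{sec systems}

A \emph{system} consists of:
\begin{itemize}
\item integers $s\geqslant1$ and $r\geqslant3$, the numbers $1,\dots,s$ being called \emph{sorts};
\item a finite set of \emph{rules} $(\sigma_1,\dots,\sigma_r;\sigma)$, made of sorts with $\sigma_j\leqslant\sigma$ for all~$j$, where $\sigma$ is called the \emph{output};
\item a finite set of \emph{seeds}, each of which is a pair in $\{\ast,x_1,x_2,\dots\}^2$ together with a sort.
\end{itemize}
One should think of an $r$-ary operation $F$ with $F(y,y,0,\dots,0)=0$, applied componentwise to pairs, but only as the rules permit. Starting from the seeds, one tries to produce the pair $(0,0)$ with sort~$s$. We shall express this by an implication $M\Rightarrow N$. Two rows of $N$ carry the pair. The other rows, indexed by a set~$\Gamma$, record its sort.

\subsection*{The set $\Gamma$}

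Put $t_\sigma=2s+3-\sigma$. Take sets $E_1,E_2,E_3$ with $s+2$ points each, and choose $g_i\in E_i$. For $i=1,2$, take a chain
$$E_i\subset C_{s,i}\subset\dots\subset C_{1,i}\qquad\text{with }|C_{\sigma,i}|=t_\sigma,$$
in such a way that $C_{1,1}$, $C_{1,2}$ and $E_3$ are pairwise disjoint. Let $G_0$ be the union of these three sets. For each sort~$\sigma$, obtain $G_\sigma$ from $G_{\sigma-1}$ by adding $2s+3$ new points. Obtain $\Gamma$ from $G_s$ by adding one more point, so that $|\Gamma|=2s^2+8s+7$. For a sort $\sigma$ and $i\in\{1,2,3\}$, put
\begin{align*}
C_{\sigma,3}&=G_\sigma\setminus(C_{\sigma,1}\cup C_{\sigma,2}), & B_{\sigma,i}&=G_\sigma\setminus C_{\sigma,i},\\
D_i&=(E_1\cup E_2\cup E_3)\setminus E_i, & Z_\sigma&=V_\sigma\cup(\Gamma\setminus G_\sigma),
\end{align*}
where $V_\sigma\subseteq G_0$ is a set of $\sigma+1$ points containing $g_1$ and~$g_2$. Note that $D_i\subsetneq B_{\sigma,i}$ and $|D_i|=2s+4$.

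The sets $G_\sigma$, $B_{\sigma,i}$, $D_i$ and $Z_\sigma$, for $1\leqslant\sigma\leqslant s$, are called \emph{basic}. A set $P\subseteq\Gamma$ is \emph{saturated} if any two distinct points of $P$ belong to a common basic set contained in~$P$.

\begin{lemma}\label{lem saturated}
Let $\sigma$ be a sort.
\begin{enumerate}[label=(\arabic*)]
\item A saturated set with at least two points has at least three, and any two such sets meet.
\item A saturated proper subset of $G_\sigma$ omits at least $t_\sigma$ points of~$G_\sigma$.
\item A saturated subset of $G_s$ with $|G_\sigma|$ points equals~$G_\sigma$.
\item A saturated subset of $G_s$ with at least $2$ and at most $2s+4$ points is one of the~$D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each basic set has at least three points and contains two of $g_1,g_2,g_3$. This gives~(1). No $Z_\tau$ is contained in~$G_s$, and every other basic set contains some~$D_i$. This gives~(4).

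Now let $P\subseteq G_s$ be saturated, with at least two points, and not contained in~$G_0$. Let $\tau$ be least with $P\subseteq G_\tau$, and choose $g\in P\setminus G_{\tau-1}$. Then $P$ is a union of basic subsets of $G_\tau$ containing~$g$. The only such sets are $G_\tau$, $B_{\tau,1}$ and~$B_{\tau,2}$. Since $B_{\tau,1}\cup B_{\tau,2}=G_\tau$, the set $P$ is one of these three. Statements (2) and (3) follow, because $|G_{\tau-1}|<|G_\tau|-t_\tau=|B_{\tau,1}|=|B_{\tau,2}|$.
\end{proof}

\subsection*{The two matrices}

Let $\Omega$ be the set of pairs $(\rho,g)$ where $\rho$ is a rule, with output $\sigma$ say, and $g\in G_\sigma$. The \emph{colour} of such a pair is the $i$ for which $g\in C_{\sigma,i}$. The left columns of $M$ are indexed by the \emph{positions}
$$u_1,\dots,u_r,\qquad b_1,b_2,b_3,\qquad d_1,d_2,d_3,\qquad z,\qquad a_T.$$
Here $T$ ranges over the one-element subsets of $\Omega$ and the two-element subsets whose members belong to different rules. A rule $\rho=(\sigma_1,\dots,\sigma_r;\sigma)$ assigns a set $P_\rho(\pi)\subseteq\Gamma$ to each position~$\pi$:
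$$\begin{array}{c|ccccc}
\pi & u_j & b_i & d_i & z & a_T\\ \hline
P_\rho(\pi) & G_{\sigma_j} & B_{\sigma,i} & D_i & Z_\sigma & \{g\mid(\rho,g)\in T\}
\end{array}$$
The last of these sets has at most one point. All of them except $Z_\sigma$ are contained in~$G_\sigma$. The matrix $M$ has the following rows, in which all unspecified entries are~$\ast$:
\begin{itemize}
\item for each $(\rho,g)\in\Omega$, a row with right entry $x_1$ and with $x_1$ at each $\pi$ such that $g\in P_\rho(\pi)$;
\item the \emph{erasing row}, with $x_1$ at~$z$;
\item the \emph{comparing row}, with $x_1$ at $d_1,d_2,d_3$ and $x_2$ at $u_1,u_2$.
\end{itemize}
Only the last row compares. A row of colour $i$ has $\ast$ at $b_i$ and at~$d_i$, and has $x_1$ at the other two $b$-positions. The row $\omega\in\Omega$ is the only one with $x_1$ at~$a_{\{\omega\}}$.

The matrix $N$ has $n=|\Gamma|+2$ rows: one for each point of~$\Gamma$, and two \emph{data rows}. Write $[P;y,y']$ for the column with $x_1$ on~$P$, with $\ast$ on $\Gamma\setminus P$, and with data $y,y'$. The right column of $N$ is $[G_s;\ast,\ast]$. Its left columns are:
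\begin{itemize}
\item $[G_\sigma;y,y']$ for each seed $(y,y')$ of sort~$\sigma$;
\item $[D_i;x_1,x_1]$ for $i=1,2,3$;
\item $[P;\ast,\ast]$ whenever $P$ is some $B_{\sigma,i}$, some~$Z_\sigma$, or has at most one point.
\end{itemize}
Thus $M$ does not depend on the seeds, while $N$ depends only on $s$ and the seeds.

\subsection*{Applying rules in a regular category}

Let $\mathbb{C}$ be a regular pointed category with $M$-closed relations. Let $R\rightarrowtail X^n$ contain the left columns of an interpretation of $N$ in $\mathbb{C}(W,X)$. We denote the variables and their interpretations by the same symbols. A pair $(y,y')$ of morphisms $W\to X$ \emph{has sort~$\sigma$} if $[G_\sigma;y,y']$ lies in~$R$.

There need not be an operation $F$ on $\mathbb{C}(W,X)$. However, finitely many of its values can be chosen coherently at one time. This is in the spirit of the approximate operations of Bourn and Z.~Janelidze~\cite{BJ}.

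\begin{lemma}\label{lem step}
Let $H$ be a non-empty finite set. For each $h\in H$, let $\rho^h=(\sigma^h_1,\dots,\sigma^h_r;\sigma^h)$ be a rule, and let $\alpha^h,\beta^h\in\mathbb{C}(W,X)^r$ be such that $(\alpha^h_j,\beta^h_j)$ has sort $\sigma^h_j$ for all~$j$. Let $\Theta$ be the set of all the tuples $\alpha^h$ and~$\beta^h$. After passing to a cover, there are morphisms $F(\theta)$, for $\theta\in\Theta$, such that:
\begin{itemize}
\item $(F(\alpha^h),F(\beta^h))$ has sort $\sigma^h$ for each $h\in H$;
\item $F(\theta)=0$ whenever $\theta$ has the form $(y,y,0,\dots,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Using finite limits, form the relation $R'\rightarrowtail X^{H\times\Gamma}\times X^\Theta$ of those $(\gamma,\xi)$ such that $((\gamma_{h,g})_{g\in\Gamma},\xi_{\alpha^h},\xi_{\beta^h})$ lies in $R$ for every~$h$. Let $\Theta_0\subseteq\Theta$ consist of the tuples of the form $(y,y,0,\dots,0)$. Let $R''$ be the image of $R'$ in $X^{H\times\Gamma}\times X^{\Theta_0}$.

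For each position $\pi$, define a column by
$$\gamma^\pi_{h,g}=\begin{cases}x_1&\text{if }g\in P_{\rho^h}(\pi),\\0&\text{otherwise,}\end{cases}\qquad
\xi^\pi_\theta=\begin{cases}\theta_j&\text{if }\pi=u_j,\\ x_1&\text{if }\pi\in\{d_1,d_2,d_3\},\\0&\text{otherwise.}\end{cases}$$
It lies in~$R'$. For $\pi=u_j$ this is the hypothesis on sorts. For the other positions it holds because the left columns of $N$ lie in~$R$.

Project these columns to~$R''$ and read the resulting array by rows. If $g\in G_{\sigma^h}$, row $(h,g)$ is the left part of an instance of the row $(\rho^h,g)$ of~$M$, with right entry~$x_1$. If $g\notin G_{\sigma^h}$, it is the left part of an instance of the erasing row. For $\theta\in\Theta_0$, row $\theta$ is the left part of an instance of the comparing row. By sharpness, the column of right entries lies in~$R''$. After passing to a cover, it extends to a column $(\gamma,\xi)$ lying in~$R'$. Put $F(\theta)=\xi_\theta$.
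\end{proof}

\subsection*{Models of a system}

Let $L$ be a join semi-lattice with top element~$\top$. Let $J=\{0,0',\bot\}$ consist of three new elements, and give $\Delta=J\sqcup L$ the base point~$0$. Define a symmetric ternary operation $\mu$ on $\Delta$ as follows:
\begin{itemize}
\item if at least two arguments are in~$L$, the value is the join of the arguments in~$L$;
\item if exactly one argument is in~$L$, the value is~$\top$;
\item if all arguments are in~$J$, the value is $\bot$ when at least two are~$\bot$, is $0$ when all three are~$0$, and is $0'$ otherwise.
\end{itemize}
Then $\mu(y,y,0)=y$ for every $y\in\Delta$.

A \emph{model} of the system consists of such an~$L$, a function $f\colon\Delta^r\to\Delta$, a pointed function $\iota$ from the entries of $N$ to $\Delta$ with $\iota(x_1)\in L$, and sets $I_1,\dots,I_s\subseteq\Delta^2$. These must satisfy the following conditions, where $f$, $\iota$ and $\mu$ act componentwise on pairs:
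\begin{enumerate}[label=(M\arabic*)]
\item $f(y,y,0,\dots,0)=0$, and $f(y_1,\dots,y_r)\in J$ whenever $y_3,\dots,y_r\in J$;
\item $\iota$ sends each seed of sort $\sigma$ into~$I_\sigma$;
\item $f(I_{\sigma_1},\dots,I_{\sigma_r})\subseteq I_\sigma$ for each rule $(\sigma_1,\dots,\sigma_r;\sigma)$;
\item $\mu(I_\sigma,I_\sigma,J^2)\subseteq I_\sigma$ for each sort~$\sigma$;
\item $(0,0)\notin I_s$.
\end{enumerate}
Condition (M4) accounts for the unintended uses of the rows of~$M$, as the next proof shows.

\begin{lemma}\label{lem model}
If the system has a model, then $M\not\Rightarrow_{\alg}N$. If it has a model with $L$ finite, then $M\not\Rightarrow_\C N$ for every regular context~$\C$.
\end{lemma}

\begin{proof}
We define two $\{M\}$-algebras. On $K=\{0,1,\infty\}$, with base point~$0$, let $p$ send the left part of each instance of a row of $M$ to its right entry, and every other tuple to~$\infty$. This is well defined, since the entries at $b_1,b_2,b_3$ determine the right entry of an instance. On~$\Delta$, put
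$$p((y_\pi)_\pi)=\begin{cases}f(y_{u_1},\dots,y_{u_r})&\text{if }y_{d_1},y_{d_2},y_{d_3}\in L,\\ \mu(y_{b_1},y_{b_2},y_{b_3})&\text{otherwise.}\end{cases}$$
The equation of the comparing row holds by (M1) and $\mu(0,0,0)=0$. Every other row has $\ast$ at some~$d_i$, so its equation follows from $\mu(y,y,0)=y$ and the symmetry of~$\mu$.

Interpret $N$ by $x_1\mapsto1\in K$ in the rows indexed by~$\Gamma$, and by $\iota$ in the data rows. For $v\in K^\Gamma\times\Delta^2$, put $\supp v=\{g\in\Gamma\mid v_g\neq0\}$, and call $v$ \emph{clean} if no $v_g$ equals~$\infty$. We claim that every $v$ generated by the left columns has the following properties:
\begin{enumerate}[label=(\Alph*)]
\item if $v_g=v_{g'}=1$ with $g\neq g'$, then $g$ and $g'$ belong to a common basic set contained in $\supp v$;
\item if a data entry of $v$ is in~$L$, then $\supp v$ contains at least two of $g_1,g_2,g_3$;
\item if $v$ is clean with support some~$D_j$, then both its data entries are in~$L$;
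\item if $v$ is clean with support~$G_\sigma$ for a sort $\sigma$, then its data pair is in~$I_\sigma$.
\end{enumerate}
By (D) and (M5), the right column is then not generated, and Lemma~\ref{lem refute} applies. Note that (A) makes the support of a clean element saturated.

The left columns, which include the base point, have these properties. For (C) and (D), observe that no $B_{\tau,i}$ or $Z_\tau$ equals a $D_j$ or a~$G_\sigma$. So let $v=p((v^\pi)_\pi)$, where each $v^\pi$ has the four properties. If $v_g=0$, then $(v^\pi_g)_\pi$ is the left part of an instance of the erasing or the comparing row. Hence
\begin{equation}\label{eq support}
\supp v^\pi\subseteq\supp v\qquad\text{if $\pi$ is some $b_i$, some $a_T$, or one of $u_3,\dots,u_r$.}
\end{equation}
If $v_g=1$, then $(v^\pi_g)_\pi$ is obtained by $x_1\mapsto1$ from a unique row $\varphi(g)\in\Omega$.

\emph{Proof of (A) and (B).} If $v_g=v_{g'}=1$, then two of the three $v^{b_i}$ equal $1$ at~$g$, and two equal $1$ at~$g'$. One of them equals $1$ at both points, and (A) follows from~\eqref{eq support}. If a data entry of $v$ is in~$L$, then by (M1) and the definition of~$\mu$, so is a data entry of some $v^{b_i}$ or of some $v^{u_j}$ with $j\geqslant3$. So (B) also follows from~\eqref{eq support}.

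For (C) and (D), suppose that $v$ is clean and that its support $P$ is some $D_j$ or some~$G_\sigma$. Let $P_i$ be the set of $g\in P$ for which $\varphi(g)$ has colour~$i$. By~\eqref{eq support}, the elements $v^{b_i}$ and $v^{a_T}$ are clean, with supports $P\setminus P_i$ and $\varphi^{-1}(T)$. All these sets are therefore saturated.

\emph{Case 1: $P=P_i$ for some~$i$.} Then $v^{d_i}$ and $v^{b_i}$ vanish on~$P$, which contains two of $g_1,g_2,g_3$. By (B), their data entries are in~$J$. So the data pair of $v$ is obtained by applying $\mu$ to the data pairs of $v^{b_1},v^{b_2},v^{b_3}$. One of these pairs is in~$J^2$, and the other two belong to clean elements with support~$P$. Now (C) follows from the definition of~$\mu$, and (D) from~(M4).

If $P=D_j$, we are always in Case~1. Indeed, by Lemma~\ref{lem saturated}(4), each $P\setminus P_i$ equals $P$ or has at most one point. The sizes of these three sets add up to $2|P|$, and $|P|>2$. So one of them is empty.

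\emph{Case 2: $P=G_\sigma$ and at least two of the $P_i$ are non-empty.} We show that $v$ results from a correct application of a rule. By Lemma~\ref{lem saturated}(2), each non-empty $P_i$ has at least $t_\sigma$ points. So each $P\setminus P_i$ has at least two points. A fibre of $\varphi$ is saturated and disjoint from some $P\setminus P_i$. By Lemma~\ref{lem saturated}(1) it has at most one point, so $\varphi$ is injective.

Two values of $\varphi$ belonging to different rules would form a set $T$ for which $\varphi^{-1}(T)$ is saturated with exactly two points, which is impossible. So all values belong to one rule $\rho=(\sigma_1,\dots,\sigma_r;\tau)$. Injectivity gives $|G_\sigma|\leqslant|G_\tau|$, whence $\sigma\leqslant\tau$. Some $P_i$ with $i\in\{1,2\}$ is non-empty, and then $t_\sigma\leqslant|P_i|\leqslant|C_{\tau,i}|=t_\tau$, whence $\tau\leqslant\sigma$. Thus $\varphi$ is a bijection $G_\sigma\to\{\rho\}\times G_\sigma$. It follows that on $G_\sigma$ each $v^\pi$ takes only the values $0$ and~$1$, and takes the value $1$ exactly $|P_\rho(\pi)\cap G_\sigma|$ times.

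In particular, $v^z$ takes the value $1$ exactly $\sigma+1\geqslant2$ times on~$G_\sigma$. By (A), its support contains a basic set with at most $\sigma+1$ points in~$G_\sigma$. Such a basic set contains no~$D_i$, so it is some $Z_{\sigma'}$ with $\sigma'\leqslant\sigma$. Therefore $v^z_g\neq0$ for all $g\notin G_\sigma$. Since $v_g=0$ at these points, the erasing row was used there, and all the other $v^\pi$ vanish outside~$G_\sigma$.

So $v^{u_j}$ and $v^{d_i}$ are clean, and their supports are saturated subsets of $G_s$ with $|G_{\sigma_j}|$ and $2s+4$ points respectively. By Lemma~\ref{lem saturated}(3) and~(D), the data pair of $v^{u_j}$ is in~$I_{\sigma_j}$. By Lemma~\ref{lem saturated}(4) and~(C), the data entries of each $v^{d_i}$ are in~$L$. The data pair of $v$ is thus computed by~$f$, and it belongs to $I_\sigma$ by~(M3).
\end{proof}

\section{Undecidability}\label{sec undecidability}

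A \emph{two-counter machine} has a finite set $Q$ of states, two distinguished states $q_0$ and~$q_{\mathrm f}$, and finitely many instructions. An instruction leads from a state $q$ to a state $q'$ and has one of the types $\Inc_i$, $\Dec_i$, $\Zer_i$, with $i\in\{1,2\}$. These respectively add $1$ to counter~$i$, subtract $1$ from it provided it is positive, and leave the counters unchanged provided counter $i$ is zero.

A configuration $(q,c)\in Q\times\mathbb{N}^2$ is \emph{reachable} if some sequence of instructions leads to it from $(q_0,(0,0))$. The machine \emph{accepts} if a configuration with state $q_{\mathrm f}$ is reachable. It \emph{finitely rejects} if it does not accept and has only finitely many reachable configurations.

By Minsky's theorem~\cite[Chapter~14]{Minsky}, a Turing machine with a given input can be effectively simulated by a deterministic two-counter machine. The Turing machines halting with output $0$ and those halting with output $1$ are recursively inseparable. Hence \emph{no decidable set of two-counter machines contains all accepting machines and no finitely rejecting one}.

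\subsection*{The system of a machine}

We use three \emph{letters} $1,2,3$. A word represents the counter values given by its numbers of $1$'s and of~$2$'s, the letter $3$ being a blank. Put $\langle y,y'\rangle_1=(y,y')$ and $\langle y,y'\rangle_2=(y',y)$. Below, $i$ and $\varepsilon$ range over $\{1,2\}$.

The system has $r=3$ and $s=34$. Its sorts are, in increasing order:
\begin{itemize}
\item sixteen sorts $\Key(\lambda,\lambda')$ with $\lambda,\lambda'\in\{\ast,1,2,3\}$, among which $\Nil=\Key(\ast,\ast)$;
\item for each $\varepsilon$, the eight sorts $\Inc^\varepsilon_1,\Inc^\varepsilon_2,\Zer^\varepsilon_1,\Zer^\varepsilon_2,\Dec^\varepsilon_1,\Dec^\varepsilon_2,\Low^\varepsilon,\Stp^\varepsilon$;
\item the sorts $\Head$ and $\Fin$.
\end{itemize}
Its rules, in which $\lambda$ is any letter, are:
\begin{enumerate}[label=(R\arabic*)]
\item $(\Nil,\sigma,\Key(\lambda,\lambda);\sigma)$ for $\sigma\in\{\Inc^\varepsilon_i,\Dec^\varepsilon_i,\Low^\varepsilon\}$, and for $\sigma=\Zer^\varepsilon_i$ with $\lambda\neq i$;
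\item $(\Nil,\Dec^\varepsilon_i,\Key\langle i,3\rangle_\varepsilon;\Low^\varepsilon)$;
\item $(\Nil,\Stp^\varepsilon,\Key\langle\lambda,\ast\rangle_\varepsilon;\Stp^\varepsilon)$;
\item $(\Head,\Inc^\varepsilon_i,\Key\langle\ast,i\rangle_\varepsilon;\Head)$, and $(\Head,\sigma,\Key\langle\ast,3\rangle_\varepsilon;\Head)$ for $\sigma\in\{\Zer^\varepsilon_i,\Low^\varepsilon\}$;
\item $(\Head,\Stp^\varepsilon,\Nil;\Fin)$.
\end{enumerate}
The sorts and rules do not depend on the machine. Regard the states as distinct variables other than $x_1,x_2,x_3$, and write $x_\ast=\ast$. The seeds are:
\begin{itemize}
\item $(x_\lambda,x_{\lambda'})$, of sort $\Key(\lambda,\lambda')$, for $\lambda,\lambda'\in\{\ast,1,2,3\}$;
\item $\langle q,q'\rangle_\varepsilon$, of sort $\mathsf{U}^\varepsilon$, for each instruction of type $\mathsf{U}$ from $q$ to~$q'$;
\item $\langle q_{\mathrm f},\ast\rangle_\varepsilon$, of sort $\Stp^\varepsilon$;
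\item $(q_0,\ast)$, of sort $\Head$.
\end{itemize}
Let $M$ and $N$ be the matrices of this system. A pair of sort $\Head$ holds the current configuration in one component. Rules (R1) and (R2) build pairs which describe single steps of the machine. Rule (R4) compares the current configuration with one component of such a pair, and writes the next configuration in the other component.

\begin{lemma}\label{lem accept}
If the machine accepts, then $M\Rightarrow_{\reg}N$.
\end{lemma}

\begin{proof}
Take an accepting run with states $q_0,q_1,\dots,q_\ell=q_{\mathrm f}$. We define words $w_t$ of length~$t$, starting from the empty word. If step $t$ has type~$\Inc_i$, append $i$ to~$w_{t-1}$. If it has type~$\Zer_i$, append~$3$. If it has type~$\Dec_i$, change one letter $i$ of~$w_{t-1}$, say at place~$j_t$, into~$3$, and then append~$3$. By induction $w_t$ represents the counters after step~$t$, so these operations are possible. Write $w_t(j)$ for the $j$-th letter of~$w_t$. Let $\varepsilon_t$ be $1$ for even $t$ and $2$ for odd~$t$.

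Work in the setting of Lemma~\ref{lem step}. We show by induction on $j=0,\dots,\ell$ that, after passing to a cover, there are morphisms $y_j,\dots,y_\ell$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\langle y_j,0\rangle_{\varepsilon_j}$ has sort $\Head$;
\item for $j<t\leqslant\ell$, the pair $\langle y_{t-1},y_t\rangle_{\varepsilon_{t-1}}$ has sort $\Low^{\varepsilon_{t-1}}$ if step $t$ is a decrement with $j_t\leqslant j$, and otherwise has sort $\mathsf{U}^{\varepsilon_{t-1}}$, where $\mathsf{U}$ is the type of step~$t$;
\item $\langle y_\ell,0\rangle_{\varepsilon_\ell}$ has sort $\Stp^{\varepsilon_\ell}$.
\end{enumerate}
For $j=0$, take $y_t=q_t$ and use the seeds. To pass from $j-1$ to~$j$, apply Lemma~\ref{lem step} to all the following rules at once, with seeds as the arguments of $\Key$ sorts:
\begin{itemize}
\item (R4) on the pair (i) and the pair (ii) for $t=j$, with $\Key\langle\ast,w_j(j)\rangle_{\varepsilon_{j-1}}$;
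\item (R1) or (R2) on the pair (ii) for each $t>j$, with $\Key\langle w_{t-1}(j),w_t(j)\rangle_{\varepsilon_{t-1}}$;
\item (R3) on the pair (iii), with $\Key\langle w_\ell(j),\ast\rangle_{\varepsilon_\ell}$.
\end{itemize}
These rules are applicable. If step $j$ is a decrement, then $j_j\leqslant j-1$, so its pair already has a sort~$\Low^\varepsilon$. The letters $w_{t-1}(j)$ and $w_t(j)$ differ only when step $t$ is a decrement with $j_t=j$, and then (R2) applies. If step $t$ has type~$\Zer_i$, then $i$ does not occur in~$w_{t-1}$.

We have $F(y_{j-1},y_{j-1},0)=0$ and $F(0,0,0)=0$. Therefore the morphisms $F(0,y_t,x_{w_t(j)})$, for $j\leqslant t\leqslant\ell$, satisfy (i)--(iii) for~$j$.

Finally, for $j=\ell$, apply Lemma~\ref{lem step} to (R5) on the pairs (i) and~(iii). After passing to a cover, $(0,0)$ has sort~$\Fin$. So the right column of $N$ lies in~$R$.
\end{proof}

\begin{lemma}\label{lem reject}
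If the machine does not accept, its system has a model. If it finitely rejects, its system has a model with $L$ finite.
\end{lemma}

\begin{proof}
Let $L$ be the set of subsets of~$\mathbb{N}^2$, with union as join and $\top=\mathbb{N}^2$. If the machine finitely rejects, keep only $\top$ and the subsets of a square $\{0,\dots,b\}^2$, with $b\geqslant1$, containing all reachable counter values. The element $\emptyset\in L$ is distinct from $0$ and from~$\bot$.

Put $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(0,0)$. For $Y\in L$ and a letter~$\lambda$, put
$$Y-e_\lambda=\{c\in\mathbb{N}^2\mid c+e_\lambda\in Y\}\in L.$$
These shifts commute with one another and preserve unions. Let $\iota(x_\lambda)=\{e_\lambda\}$, and let $\iota(q)$ be the set of $c$ such that $(q,c)$ is reachable. With $O=\{0,0'\}$, define
$$f(y,y',k)=\begin{cases}
0&\text{if $k\in J$, and $y=y'$ or $y,y'\in O$,}\\
\bot&\text{in the other cases with $k\in J$,}\\
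y'-e_\lambda&\text{if $k=\{e_\lambda\}$, $y\in O$ and $y'\in L$,}\\
\top&\text{in the other cases with $k\in L$.}
\end{cases}$$
Call an element of $\Delta$ \emph{active} if it is $\bot$ or is a member of $L$ containing~$e_3$. Put $[\ast]=O$, and $[\lambda]=\{\iota(x_\lambda)\}$ for a letter~$\lambda$. The sets $I_\sigma$ are given by the following table, in which $Y,Y'\in L$.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$\sigma$ & Elements of $I_\sigma$\\ \hline
$\Key(\lambda,\lambda')$ & the pairs in $[\lambda]\times[\lambda']$\\
$\Inc^\varepsilon_i$ & $\langle Y,Y'\rangle_\varepsilon$ with $Y\subseteq Y'-e_i$\\
$\Zer^\varepsilon_i$ & $\langle Y,Y'\rangle_\varepsilon$ with $\{c\in Y\mid c_i=0\}\subseteq Y'$\\
$\Dec^\varepsilon_i$ & $\langle Y,Y'\rangle_\varepsilon$ with $Y-e_i\subseteq Y'$\\
$\Low^\varepsilon$ & $\langle Y,Y'\rangle_\varepsilon$ with $Y\subseteq Y'$\\
$\Stp^\varepsilon$ & $\langle\emptyset,y\rangle_\varepsilon$ with $y\in O$\\
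$\Head$ & the pairs with some entry in $L$ and some entry active\\
$\Fin$ & all pairs except $(0,0)$\\ \hline
\end{tabular}
\end{center}
Conditions (M1) and (M5) are immediate. Condition (M2) holds because the initial configuration is reachable, instructions preserve reachability, and $\iota(q_{\mathrm f})=\emptyset$.

We check (M3). Rule (R1) shifts $Y$ and $Y'$ by the same~$e_\lambda$. This preserves the conditions for $\Inc^\varepsilon_i$, $\Dec^\varepsilon_i$ and~$\Low^\varepsilon$, and the condition for $\Zer^\varepsilon_i$ when $\lambda\neq i$. Rule (R2) turns $\langle Y,Y'\rangle_\varepsilon$ into $\langle Y-e_i,Y'\rangle_\varepsilon$. Rule (R3) gives $\langle\emptyset,0\rangle_\varepsilon$.

For (R4), let the first two arguments be $\langle h,h'\rangle_\varepsilon$ and $\langle Y,Y'\rangle_\varepsilon$, and let $\lambda$ be the letter in the rule. The result is $\langle k,k'\rangle_\varepsilon$ with $k'\in L$. If $h\neq Y$, then $k=\bot$. If $h'\notin O$, then $k'=\top$. Otherwise $h=Y$ must be active, that is, $e_3\in Y$. The table then gives $e_3\in Y'-e_\lambda=k'$. In each case the result has an active entry.

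For (R5), the result could be $(0,0)$ only if the first argument were $\langle\emptyset,y\rangle_\varepsilon$ with $y\in O$. Such a pair has no active entry.

It remains to check (M4). For the sorts below $\Head$, use that $\mu(O,O,J)\subseteq O$, that $\mu(Y,Y',y)=Y\cup Y'$ for $y\in J$, and that the inclusions in the table are preserved by unions. For $\Fin$, use that $\mu$ takes the value $0$ only at $(0,0,0)$.

Now let $v,v'\in I_{\Head}$ and $v''\in J^2$. The pair $\mu(v,v',v'')$ has an entry in $L$ wherever $v$ or $v'$ has one, and this entry contains theirs. So we are done if $v$ or $v'$ has an active entry in~$L$. Otherwise each of $v,v'$ consists of one $\bot$ and one element of~$L$. If their $\bot$'s are in the same component, the result has $\bot$ there. If not, the result is $(\top,\top)$. In both cases it has an active entry.
\end{proof}

\begin{theorem}\label{thm main}
There are matrices $M_0$ and $N_0$ such that, for every regular context~$\C$, and in particular for $\reg$ and~$\alg$, both of the following problems are undecidable:
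\begin{enumerate}[label=(\arabic*)]
\item given a matrix $N$ with $2593$ rows, decide whether $M_0\Rightarrow_\C N$;
\item given a matrix $M$ with entries in $\{\ast,x_1,x_2\}$, exactly one row of which compares, decide whether $M\Rightarrow_\C N_0$.
\end{enumerate}
The matrix $M_0$ is of the kind described in~(2). The matrix $N_0$ has $2593$ rows and entries in $\{\ast,x_1,x_2,x_3\}$.
\end{theorem}

\begin{proof}
(1) The matrix $M$ of the system of a machine is the same for all machines; call it~$M_0$. The matrix $N$ is computable from the machine and has $2s^2+8s+9=2593$ rows. If the machine accepts, then $M_0\Rightarrow_\C N$ by Lemma~\ref{lem accept}. If it finitely rejects, then $M_0\not\Rightarrow_\C N$ by Lemmas~\ref{lem reject} and~\ref{lem model}. An algorithm for (1) would therefore separate these two sets of machines.

(2) We move the description of the machine from the seeds into the rules. Keep the same sorts, and take $r=3+|Q|$, with one new argument for each state. Extend (R1)--(R5) by requiring the sort $\Nil$ at every new argument. Keep only the sixteen seeds of $\Key$ sorts. Replace each other seed $(y,y')$, of sort $\sigma$ say, by a rule with output~$\sigma$. This rule requires $\Nil$ at the first three arguments. At the argument $q$ it requires $\Key(\lambda,\lambda')$, where $\lambda$ is $1$ if $y=q$ and $\ast$ otherwise, and $\lambda'$ is defined in the same way from~$y'$.

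The matrix $N$ of the new system does not depend on the machine; call it~$N_0$. Its matrix $M$ is computable from the machine and has the required form. It suffices to check that Lemmas~\ref{lem accept} and~\ref{lem reject} hold for the new system.

For Lemma~\ref{lem accept}, first apply Lemma~\ref{lem step} to all the new rules at once, with seeds as arguments. Let $\theta_q$ be the tuple with $x_1$ at the argument $q$ and $0$ elsewhere. Each removed seed then has its former sort, provided each state $q$ in it is read as~$F(\theta_q)$. The rest of the proof is unchanged, with all tuples padded by zeros.

For Lemma~\ref{lem reject}, keep $L$, $\iota$ and the~$I_\sigma$, and replace $f$ by
$$f'(y,y',k,(k_q)_{q\in Q})=\begin{cases}f(y,y',k)&\text{if all $k_q$ are in $J$,}\\ \bigcup\{\iota(q)\mid k_q\in L\}&\text{otherwise.}\end{cases}$$
Condition (M1) still holds, and the extended rules act as before. The rule replacing a seed $(y,y')$ of sort $\sigma$ produces only the pair $(\iota(y),\iota(y'))$, which belongs to~$I_\sigma$. So this is a model.
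\end{proof}

\begin{remark}
For $\C=\reg$ and $\C=\alg$, the implications constructed above hold exactly when the machine accepts, since infinite models may then be used. In both contexts the valid implications are also recursively enumerable. For $\alg$, enumerate terms and equational proofs. For $\reg$, apply the completeness theorem, as regularity, pointedness and each matrix property are first-order properties of categories. So both problems of Theorem~\ref{thm main} are many-one equivalent to the halting problem in these two contexts.
\end{remark}

Two questions are left open. The least number of rows of a conclusion for which undecidability occurs is at least $3$, by Theorem~\ref{thm two rows context}, and at most $2593$; we have not tried to lower the latter bound. We also do not know whether implications between non-pointed matrices are decidable for regular categories or for varieties.

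\end{document}
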